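\documentclass{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ri}{r_{\mathrm{in}}}
\newcommand{\ro}{r_{\mathrm{out}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Necessary and sufficient conditions for entropy dissipation and
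  exponential relaxation in growth-fragmentation equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We determine when the quadratic relative entropy of the
  growth-frag\-men\-ta\-tion equation decays exponentially, for rates
  which are asymptotic to power laws and a possibly singular fragment
  distribution $p$. Suppose that $p$ is not lacunary near $0$. Then
  the entropy--entropy dissipation inequality holds if and only if $p$
  satisfies Cram\'er's condition, and there is a spectral gap in the
  entropy space if and only if $p$ satisfies Cram\'er's condition or
  the growth rate is not linear. This answers a question of Balagu\'e,
  Ca\~nizo and Gabriel, and it covers equal and unequal mitosis. For
  lacunary $p$ we find the exact additional conditions and show that
  they can fail.
\end{abstract}

\noindent{\bf AMS Class. No.} 35B40, 45C05, 45K05, 47D06, 92C37

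\tableofcontents

\section{Introduction}

The growth-fragmentation equation describes a population of cells or
polymers which grow and split. Once the exponential increase of the
population is factored out, its solutions are expected to approach a
fixed profile. The general relative entropy principle \cite{MMP}
singles out a Hilbert space in which the distance to this profile can
only decrease. The purpose of this paper is to decide when it
decreases exponentially fast.

Exponential decay in this space was obtained by C\'aceres, Ca\~nizo
and Mischler \cite{CCM} for constant and linear growth rates, and by
Balagu\'e, Ca\~nizo and Gabriel \cite{BCG} for rates asymptotic to
powers. Both papers bound the entropy by a multiple of its
dissipation. They need a fragment distribution which is bounded below,
and in most cases a fragmentation rate which does not vanish too fast
at $0$. Whether a spectral gap exists without the latter restriction
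is left open in \cite{BCG}.

Later progress has mostly been made in other norms. Gabriel and
Salvarani \cite{GS} treated superquadratic fragmentation rates in
$L^2(x\,dx)$, for linear growth and uniformly distributed fragments.
Monmarch\'e \cite{Mon} proved decay of entropies for related Markov
processes when the datum has a square integrable derivative. In
weighted $L^1$ and total variation norms, spectral gaps are known in
great generality, by semigroup methods \cite{MS,BG20}, by Harris-type
theorems \cite{BCGM,CGY} and through quasi-stationary distributions
\cite{VW}. These results do not settle the question in the entropy
space: we give an example which has a gap in a weighted total
variation norm and none in the entropy space.

We write the equation in the rescaled form
\begin{equation}
  \label{eq:gf}
  \partial_t g_t+\partial_x(\tau g_t)+(\lambda+B)g_t=\LL_+g_t
  \qquad (t,x>0),
\end{equation}
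with no influx at $x=0$. Here $\tau$ is the \emph{growth rate}, $B$ is
the \emph{total fragmentation rate} and $\lambda$ is the \emph{Malthus
parameter}. The gain operator and its dual are
\[
  \LL_+g(x)=\int B\Big(\frac xz\Big)g\Big(\frac xz\Big)\frac{p(dz)}{z},
  \qquad
  \LL_+^*\varphi(x)=B(x)\int\varphi(zx)\,p(dz),
\]
where the measure $p$ on $(0,1)$ is the \emph{fragment distribution}.
The number $\lambda$ and the \emph{profiles} $G,\phi$ solve the
eigenproblem
\begin{subequations}
  \label{eq:eigen}
  \begin{gather}
    \label{eq:G}
    (\tau G)'+(\lambda+B)G=\LL_+G,\qquad (\tau G)(0)=0,\qquad
    \textstyle\int G=1,\\
    \label{eq:phi}
    -\tau\phi'+(\lambda+B)\phi=\LL_+^*\phi,\qquad
    \textstyle\int G\phi=1.
  \end{gather}
\end{subequations}
Let $\rho$ be the probability measure $G\phi\,dx$. For $g\geq0$ with
$\int g\phi=1$ we put $u=g/G$ and define the entropy and its
dissipation by
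\begin{gather*}
  H[g|G]:=\int(u-1)^2\,d\rho,\\
  D[g|G]=D(u):=\int_0^\infty\!\!\int
  \phi(zy)B(y)G(y)\,|u(y)-u(zy)|^2\,p(dz)\,dy.
\end{gather*}
Along solutions $\frac{d}{dt}H=-D$. We study two properties: the
\emph{entropy--entropy dissipation inequality}
\begin{equation}
  \label{eq:EED}
  H[g|G]\leq C\,D[g|G]\qquad\text{for all such $g$},
\end{equation}
and the weaker \emph{spectral gap} property
\begin{equation}
  \label{eq:gap}
  H[g_t|G]\leq Ce^{-ct}H[g_0|G]
  \qquad\text{for all $t\geq 0$ and all $g_0$ of finite entropy}.
\end{equation}
Throughout, $c$ and $C$ denote positive constants whose value may
change.

The assumptions and results are stated below. Section
\ref{sec:profiles} contains the estimates on $G$ and $\phi$. We
characterize \eqref{eq:EED} in Section \ref{sec:entropy} and
\eqref{eq:gap} in Section \ref{sec:gap}. Appendix \ref{app:delay}
studies a delay equation satisfied by both profiles, and Appendix
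\ref{app:semigroup} constructs the solutions of \eqref{eq:gf} in the
entropy space.

\subsection{Assumptions on the coefficients}

\begin{hyp}[Growth and fragmentation rates]
  \label{hyp:rates}
  The functions $\tau$ and $B$ are positive on $(0,\infty)$, $\tau$ is
  continuous, and $B$ is Borel with $B$ and $1/B$ locally bounded. For
  some positive $B_0,B_\infty,\tau_0,\tau_\infty$,
  \begin{align*}
    B(x)&\sim B_0x^{\gamma_0}, & \tau(x)&\sim\tau_0x^{\alpha_0}
    && (x\to0),\\
    B(x)&\sim B_\infty x^{\gamma}, & \tau(x)&\sim\tau_\infty x^{\alpha}
    && (x\to+\infty),
  \end{align*}
  where the real exponents satisfy
  \[
    \theta_0:=\gamma_0-\alpha_0+1>0,\qquad \theta:=\gamma-\alpha+1>0.
  \]
  If $\gamma=0$, we also ask that $B(x)=B_\infty+O(x^{-\delta})$ at
  infinity for some $\delta>0$.
\end{hyp}

\begin{hyp}[Fragment distribution]
  \label{hyp:p}
  The measure $p$ on $(0,1)$ is nonnegative and finite,
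  $\int z\,p(dz)=1$, and $p((0,z])\leq Cz^\mu$ for some
  $\mu>\max\{0,\alpha_0-1\}$.
\end{hyp}

Both hypotheses are in force in the whole paper. Apart from the local
bounds on $B$ and the clause on $\gamma=0$, they are contained in
Hypotheses 1.1--1.4 of \cite{BCG}, which serve there to ensure that
the profiles exist. (An atom of $p$ at $1$ can be removed by
multiplying $B$ by a constant. A local lower bound on $B$ is also used
in the proof of \cite[Lemma 4.2]{BCG}.) We write
$\pi_n:=\int z^n\,p(dz)$, so that $\pi_n\to0$ as $n\to\infty$.

By the results of Doumic and Gabriel \cite[Theorem 1 and Lemma 1]{DG},
applied as in \cite[Section 1.1]{BCG}, problem \eqref{eq:eigen} has a
unique nonnegative solution, and it has the following properties. The
eigenvalue $\lambda$ and the functions $G,\phi$ are positive, $\tau G$
is absolutely continuous, and $\phi$ is locally Lipschitz. Moreover
$x^n\tau G$ is bounded for every $n\geq0$, and $\phi\leq C(1+x^n)$ for
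some $n$.

Two further conditions appear in the results, and are assumed only
where we say so. The first is \emph{Cram\'er's condition} on the
distribution of $\log z$:
\begin{equation}
  \label{eq:C}\tag{C}
  \liminf_{|\xi|\to\infty}\psi(\xi)>0,\qquad
  \psi(\xi):=\int\big(1-\cos(\xi\log z)\big)\,p(dz).
\end{equation}
The second says that $p$ is \emph{not lacunary} near $0$: for some
$N>1$,
\begin{equation}
  \label{eq:N}\tag{N}
  p((0,Nz])\geq2\,p((0,z])\qquad\text{for all small $z$}.
\end{equation}
The usual models fit in as follows.
\begin{description}
\item[Distributions with a density] If $p$ has a nonzero absolutely
  continuous part, then \eqref{eq:C} holds by the Riemann--Lebesgue
  lemma. If $p((0,z])$ is comparable to a power of $z$ near $0$, then
  \eqref{eq:N} holds.
\item[Mitosis] If $p$ is purely atomic, then $\psi$ is almost periodic
  and \eqref{eq:C} fails. If $p$ vanishes near $0$, then \eqref{eq:N}
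  holds trivially. Both remarks apply to
  $p=\delta_\vartheta+\delta_{1-\vartheta}$ with $0<\vartheta\leq1/2$.
\item[Singular continuous distributions] These may satisfy
  \eqref{eq:C}. This happens, for instance, when the Fourier transform
  of the distribution of $\log z$ vanishes at infinity.
\end{description}

\subsection{Summary of main results}

\paragraph{Estimates on the profiles.}
For a general $p$ we do not look for equivalents of $G$ and $\phi$. We
estimate instead the ratios
\[
  \ri:=\frac{\LL_+G}{G},\qquad \ro:=\frac{\LL_+^*\phi}{\phi},\qquad
  r:=\ri+\ro .
\]
At equilibrium, $\ri(x)$ and $\ro(x)$ are the rates at which
fragmentation brings the mass of $\rho$ to the size $x$ and takes it
away. The first dominates at $0$ and the second at infinity.

\begin{thm}
  \label{thm:profiles}
  As $x\to+\infty$ we have $\ri=o(\lambda+B)$ and
  $\ro\geq c(\lambda+B)$. At the origin,
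  $\limsup_{x\to0}\ro/\ri<1$. If $\alpha_0>1$, then also
  $\liminf_{x\to0}\ri>0$.
\end{thm}

\paragraph{Entropy dissipation inequality.}
One always has $D(u)\leq2\int|u-a|^2r\,d\rho$ for every constant $a$.
Cram\'er's condition is exactly what is needed to reverse this bound.

\begin{thm}
  \label{thm:EED}
  Assume Hypotheses \ref{hyp:rates} and \ref{hyp:p}.
  \begin{enumerate}
  \item[(i)] Condition \eqref{eq:C} holds if and only if there is $C$
    such that
    \begin{equation}
      \label{eq:weighted}
      \inf_{a\in\mathbb C}\int|u-a|^2\,r\,d\rho\leq C\,D(u)
      \qquad\text{for all measurable $u$}.
    \end{equation}
  \item[(ii)] Inequality \eqref{eq:EED} holds if and only if
    \eqref{eq:C} holds and $\essinf_{(0,1)}r>0$.
  \item[(iii)] The last condition is automatic if $\gamma_0\leq0$, if
    $\alpha_0>1$, or if \eqref{eq:N} holds. Under \eqref{eq:N} we even
    have $r\geq c\,(1+B+\tau/x)$ on $(0,\infty)$.
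  \end{enumerate}
  In particular, under \eqref{eq:N}, inequality \eqref{eq:EED} is
  equivalent to \eqref{eq:C}.
\end{thm}

In \cite[Theorem 1.11]{BCG}, inequality \eqref{eq:EED} is proved for
$p$ bounded below and with finite limits at $0$ and $1$; such a $p$
satisfies \eqref{eq:C} and \eqref{eq:N}. That theorem also requires
$\tau\in\mathcal C^1$, second-order expansions of the coefficients,
$\gamma\neq0$, and
\[
  \gamma_0\leq2-\alpha_0\ \text{ if }\alpha_0<1,\qquad
  \gamma_0\leq1+\lambda/\tau_0\ \text{ if }\alpha_0=1.
\]
Theorem \ref{thm:EED} shows that no upper bound on $\gamma_0$ is
needed, which answers the question raised there.

\paragraph{Spectral gap.}
For equal mitosis $D$ vanishes on all functions with $u(2x)=u(x)$, so
\eqref{eq:EED} is false; see \cite{LP,BDG} for such obstructions. The
transport term can nevertheless restore exponential decay.

\begin{thm}
  \label{thm:gap}
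  Assume Hypotheses \ref{hyp:rates} and \ref{hyp:p}. The spectral gap
  property \eqref{eq:gap} holds if and only if both of the following
  conditions are met:
  \begin{enumerate}
  \item[(a)] $\tau(x)/x$ is not constant, or $p$ satisfies
    \eqref{eq:C};
  \item[(b)] $\int_0^xG\phi\,dy\leq C\,\tau(x)G(x)\phi(x)$ for
    $0<x\leq1$.
  \end{enumerate}
  Condition (b) is automatic if $\alpha_0\neq1$ or if \eqref{eq:N}
  holds. For every $q\in(1,\infty)$, the same criterion is valid with
  $H$ replaced by $\int|u-1|^q\,d\rho$.
\end{thm}

Thus for $\alpha_0\neq1$, and in particular for constant growth,
\emph{every} admissible fragment distribution gives a spectral gap.
Under \eqref{eq:N}, the only exception is exactly linear growth
combined with the failure of Cram\'er's condition. The role of the
identity $\tau(2x)=2\tau(x)$ in equal mitosis goes back to \cite{DHT},
and the oscillations which occur for linear growth are described in
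\cite{BDG}. Theorem \ref{thm:gap} shows that with linear growth the
gap is lost for every purely atomic $p$, even when there are no
periodic solutions. It also allows superlinear growth and
fragmentation rates which blow up at $0$. It does not extend to $q=1$,
where there is in general no gap for bounded $B$ \cite{BG17}.

One may hope that (b) always holds. This is not so.

\begin{prop}
  \label{prop:example}
  Let $\tau(x)=B(x)=x$. There is a fragment distribution with a
  bounded density for which (b) fails. For it, \eqref{eq:C} holds but
  \eqref{eq:EED} and \eqref{eq:gap} are false.
\end{prop}

The example satisfies Hypotheses 1.1--1.5 of \cite{BCG}, and it
converges exponentially in a weighted total variation norm by
\cite[Proposition 1]{VW}.

Our constants depend on the profiles and are not explicit. We do not
know whether the rate of convergence of $B$ that we require when
$\gamma=0$ can be dispensed with.

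\section{Estimates of the profiles}
\label{sec:profiles}

Set
\[
  \Lambda(x):=\int_1^x\frac{\lambda+B}{\tau}\,dy,\qquad
  w(x):=\frac{x(\lambda+B(x))}{\tau(x)},\qquad
  k(x):=\frac{xB(x)}{\tau(x)}.
\]
The function $k$ is comparable to $x^{\theta_0}$ on $(0,1]$ and to
$x^\theta$ on $[1,\infty)$. In particular $\int(1+x^n)BG<\infty$ for
all $n\geq 0$. We often use the identity
\begin{equation}
  \label{eq:gain}
  x\,\LL_+G(x)=\int(k\tau G)(x/z)\,p(dz).
\end{equation}
It shows that $\ri$ is locally bounded and that $\tau G$ is locally
Lipschitz. Also, $\ro$ and $1/\ro$ are locally bounded. By
\eqref{eq:eigen}, $\tau Ge^\Lambda$ is nondecreasing and
$\phi e^{-\Lambda}$ is nonincreasing.

\subsection{Estimates of $G$ as $x\to+\infty$ and of $\phi$ as $x\to0$}

\begin{lem}
  \label{lem:G-infty}
  As $x\to+\infty$, $\ri=o(\lambda+B)$ and
  $\tau G\leq C\exp(-cx^\theta)$.
\end{lem}

\begin{proof}
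  Take $n>\theta$ with $\pi_n\leq1/4$, and let
  $I_n(x):=\int_x^\infty y^n(\lambda+B)G\,dy$. Multiplying
  \eqref{eq:G} by $y^n$ and integrating, we get
  \[
    x^n\tau G(x)=I_n(x)-\int_x^\infty\frac{n}{w}\,y^n(\lambda+B)G\,dy
    -\int_x^\infty y^n\LL_+G\,dy .
  \]
  The last integral is at most $\pi_nI_n(x)$, and $w\to\infty$. Hence
  $I_n/2\leq x^n\tau G\leq I_n$ for large $x$. Since $I_n$ decreases,
  $\tau G(x/z)\leq2z^n\tau G(x)$ for large $x$ and all $z\in(0,1)$.
  Moreover $k(x/z)\leq Cz^{-\theta}w(x)$ for $x\geq1$. So
  \eqref{eq:gain} gives
  $\limsup_{x\to\infty}\ri/(\lambda+B)\leq C\pi_{n-\theta}$ with $C$
  independent of $n$, and we let $n\to\infty$. It follows from
  \eqref{eq:G} that $(\log\tau G)'\leq-\Lambda'/2$ for large $x$,
  which gives the second claim.
\end{proof}

The next lemma is \cite[Theorem 1.10]{BCG}. We recall the argument,
since our assumption on $p$ is weaker.

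\begin{lem}
  \label{lem:phi-zero}
  The function $\phi e^{-\Lambda}$ has a finite positive limit at $0$.
  Consequently $\phi(y)\leq C\phi(x)$ and $\ro(x)\leq CB(x)$ for
  $0<y\leq x\leq1$.
\end{lem}

\begin{proof}
  Choose $x_1$ with $\pi_0\int_0^{x_1}B/\tau\leq1/2$. For
  $0<\eta<x_1$, the function
  $\phi_\eta(x):=\phi(x)e^{-\Lambda(\max\{x,\eta\})}$ is bounded on
  $(0,x_1)$, and by \eqref{eq:phi} it satisfies there
  $\phi_\eta'\geq-\pi_0(B/\tau)\sup_{(0,x_1)}\phi_\eta$. Hence
  $\sup_{(0,x_1)}\phi_\eta\leq2\phi(x_1)e^{-\Lambda(x_1)}$. Letting
  $\eta\to0$, we see that the nonincreasing function
  $\phi e^{-\Lambda}$ is bounded.
\end{proof}

\subsection{Estimates of $\phi$ as $x\to+\infty$ and of $G$ as $x\to0$}

Let $\nu$ be the image of $p$ under $z\mapsto-\log z$, and write
$\nu*f(s)=\int f(s-h)\,\nu(dh)$. In logarithmic variables both
profiles solve an equation of the form
\begin{equation}
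  \label{eq:delay}
  f'=Wf-a\;\nu*(bf)\qquad\text{on }\R.
\end{equation}
For $\phi$ we take, at $x=e^s$,
\begin{equation}
  \label{eq:I}
  f=\phi,\quad W=w,\quad a=k,\quad b=1.
\end{equation}
For $G$, let $\tilde k(x)$ equal $(B_0/\tau_0)x^{\theta_0}$ on $(0,1]$
and $(B_0/\tau_0)x^\theta$ on $[1,\infty)$. We take, at $x=e^{-s}$,
\begin{equation}
  \label{eq:II}
  f=\tilde k\tau G,\quad W=w-x\tilde k'/\tilde k,\quad a=\tilde k,
  \quad b=k/\tilde k .
\end{equation}
The quantity $a\,\nu*(bf)/(wf)$ equals $\ro/(\lambda+B)$ in the first
case and $\ri/(\lambda+B)$ in the second. Lemma \ref{lem:lower}
applies in both cases and yields
\begin{equation}
  \label{eq:lower}
  \begin{aligned}
    \int\phi(zy)\,p(dz)&\geq e^{-C\log^2y}&&\text{for large $y$},\\
    x\,\LL_+G(x)&\geq e^{-C\log^2x}&&\text{for small $x$}.
  \end{aligned}
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{thm:profiles}}]
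  The first claim is in Lemma \ref{lem:G-infty}.

  \medskip\noindent{\bf Step 1: assumption (ii) of Lemma
  \ref{lem:delay}.} We check it for \eqref{eq:I} and \eqref{eq:II}. On
  $(-\infty,1]$ the function $f$ is bounded and $f'\geq-C_0f$, by
  Lemma \ref{lem:phi-zero} in the first case and by Lemma
  \ref{lem:G-infty} in the second. For the upper bound we use
  $f'\leq Wf$. In case \eqref{eq:I} with $\alpha_0\leq1$, $W$ is
  bounded on $(-\infty,1]$. In the other cases the same two lemmas
  give
  \[
    W(s)\leq Ce^{C|s|},\qquad f(s)\leq C\exp(-ce^{c|s|})\qquad(s\leq1).
  \]
  Where $W>M$ we then have $e^{|s|}\geq(M/C)^{1/C}$, and so
  $Wf\leq\exp(-M^{c_0})$ for a suitable $c_0>0$ and all large $M$.

  \medskip\noindent{\bf Step 2: large sizes.} In case \eqref{eq:I} we
  have $a/W=B/(\lambda+B)$. So assumption (i) of Lemma \ref{lem:delay}
  holds with $\omega=\max\{\gamma,0\}-\alpha+1$ and
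  $\sigma=\max\{-\gamma,0\}$. (This is the only use of the clause on
  $\gamma=0$.) The lemma gives $\ro\geq c(\lambda+B)$ for large $x$.

  \medskip\noindent{\bf Step 3: small sizes, $\alpha_0>1$.} Here
  $\gamma_0>0$, and in case \eqref{eq:II} assumption (i) holds with
  $\omega=\alpha_0-1$ and $\sigma=\gamma_0$. Hence $\ri\geq c$ near
  $0$, while $\ro\leq CB\to0$.

  \medskip\noindent{\bf Step 4: small sizes, $\alpha_0\leq1$.} Now $w$
  has a finite limit $\kappa\geq0$ at $0$, so
  $e^{\Lambda(zx)-\Lambda(x)}\to z^\kappa$ as $x\to0$. Lemma
  \ref{lem:phi-zero} and dominated convergence give
  $\ro/B\to\pi_\kappa$. By \eqref{eq:gain}, the monotonicity of
  $\tau Ge^\Lambda$ and Fatou's lemma,
  \[
    \liminf_{x\to0}\frac{\ri}{B}\geq\liminf_{x\to0}
    \int\frac{k(x/z)}{k(x)}e^{\Lambda(x)-\Lambda(x/z)}p(dz)
    \geq\int z^{\kappa-\theta_0}p(dz)>\pi_\kappa .\qedhere
  \]
\end{proof}

\subsection{The equilibrium flux}

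Define a finite measure $m$ on $\{0<x<y\}$ by
\[
  \int\Psi(x,y)\,dm:=\int_0^\infty\!\!\int
  \Psi(zy,y)\,\phi(zy)B(y)G(y)\,p(dz)\,dy .
\]
Its marginals are $\ri\rho$ in $x$ and $\ro\rho$ in $y$, and
$D(u)=\int|u(x)-u(y)|^2dm$. The \emph{flux} $J:=\tau G\phi$ tends to
$0$ at both ends of $(0,\infty)$, and \eqref{eq:eigen} gives
\begin{equation}
  \label{eq:J}
  J'=(\ri-\ro)\,G\phi .
\end{equation}
By Theorem \ref{thm:profiles} there is therefore $x_0\in(0,1)$ such
that $J$ is nondecreasing on $(0,x_0]$ and
\begin{equation}
  \label{eq:flux}
  J(x)\geq c\int_0^xr\,d\rho\quad(x\leq x_0),\qquad
  J(x)\geq c\,\rho((x,\infty))\quad(x\geq1).
\end{equation}
We decrease $x_0$ whenever this is convenient.

\begin{lem}
  \label{lem:automatic}
  Part (iii) of Theorem \ref{thm:EED} holds. Condition (b) of Theorem
  \ref{thm:gap} holds if $\alpha_0\neq1$ or if \eqref{eq:N} holds.
\end{lem}

\begin{proof}
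  If $\gamma_0\leq0$, then $\alpha_0<1$ and $\ro\sim\pi_0B\geq c$ near
  $0$. The case $\alpha_0>1$ is covered by Theorem \ref{thm:profiles}.
  Since $B=o(\tau/x)$ at $0$ and $\tau/x=o(B)$ at infinity, part (iii)
  will follow if we show that $\ri\geq c\tau/x$ near $0$ when
  $\alpha_0\leq1$ and \eqref{eq:N} holds.

  By \eqref{eq:J},
  \[
    J(x)\leq\int\!\!\int_0^{x/z}\Phi_z(y)\,\frac{dy}{y}\,p(dz),\qquad
    \Phi_z(y):=\phi(zy)\,(k\tau G)(y).
  \]
  By Lemma \ref{lem:phi-zero}, on $(0,x_0]$ the function $\Phi_z$ is
  comparable, uniformly in $z$, to
  $y^{\theta_0}J(y)e^{\Lambda(zy)-\Lambda(y)}$. Since $w$ has a finite
  limit at $0$, for small $x_0$ this is $y^{\theta_0/2}$ times a
  nondecreasing function. So for $z>x/x_0$ the inner integral is at
  most $C\Phi_z(x/z)=C\phi(x)(k\tau G)(x/z)$. For $z\leq x/x_0$ it is
  at most $C\phi(x)\int BG$. By \eqref{eq:N}, for small $x$,
  \[
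    p((0,x/x_0])\leq p((x/x_0,Nx/x_0])\leq C\int(k\tau G)(x/z)\,p(dz),
  \]
  because $k\tau G$ is bounded below on $[x_0/N,x_0]$. With
  \eqref{eq:gain} we obtain $J\leq C\phi\,x\LL_+G$, which means
  $\ri\geq c\tau/x$.

  If $r$ is bounded below near $0$, then (b) follows from
  \eqref{eq:flux}. This covers $\alpha_0>1$ and \eqref{eq:N}. If
  $\alpha_0<1$, then
  $\int_0^xG\phi=\int_0^xJ/\tau\leq J(x)\int_0^1 1/\tau$ for
  $x\leq x_0$, and (b) holds again.
\end{proof}

\section{Entropy dissipation inequality}
\label{sec:entropy}

The imbalance between $\ri$ and $\ro$ controls $u$ near $0$ and
$+\infty$ for any $p$. Cram\'er's condition is needed only on compact
sets.

\begin{lem}
  \label{lem:tails}
  There are $R>1$ and $C$ such that, for all $u\in L^2(r\rho)$,
  \[
    \int|u|^2r\,d\rho\leq C\,D(u)+C\int_{1/R}^R|u|^2\,d\rho .
  \]
\end{lem}

\begin{proof}
  For $v=u\one_{[1/R,R]}$ we have
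  $D(u-v)\leq2D(u)+4\int|v|^2r\,d\rho$, and $r$ is locally bounded. So
  we may assume that $u=0$ on $[1/R,R]$. With $Q:=\int|u|^2r\,d\rho$,
  \begin{equation}
    \label{eq:expand}
    D(u)\geq Q-2\int|u(x)u(y)|\,dm .
  \end{equation}
  By Theorem \ref{thm:profiles} there is $\eta\in(0,1)$ such that, for
  all large $R$, $\ro\leq\eta\ri$ on $(0,1/R)$ and $\ri\leq\eta\ro$ on
  $(R,\infty)$. If $E$ is either of these intervals, the
  Cauchy--Schwarz inequality gives
  \begin{multline*}
    2\int_{E\times E}|u(x)u(y)|\,dm
    \leq2\Big(\int_E|u|^2\ri\,d\rho\Big)^{1/2}
    \Big(\int_E|u|^2\ro\,d\rho\Big)^{1/2}\\
    \leq\frac{2\sqrt\eta}{1+\eta}\int_E|u|^2r\,d\rho .
  \end{multline*}

  It remains to treat the set $\{x<1/R,\ y>R\}$. We split it into the
  part $E_1$ where $y^\theta\geq|\log x|^3$ and the rest $E_2$. By
  Lemma \ref{lem:G-infty}, the $x$-marginal of $\one_{E_1}m$ has
  density at most $Cx^{-1}\phi(x)e^{-c|\log x|^3}$. On $E_2$ we have
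  $x/y\leq\exp(-y^{\theta/3})$. So by Hypothesis \ref{hyp:p} the
  $y$-marginal of $\one_{E_2}m$ has density at most
  $CB(y)G(y)\exp(-\mu y^{\theta/3})$. In view of \eqref{eq:lower},
  these two marginals are bounded by $\epsilon_R\ri\rho$ and
  $\epsilon_R\ro\rho$, where $\epsilon_R\to0$ as $R\to\infty$. By
  Cauchy--Schwarz, $\int_{E_j}|u(x)u(y)|\,dm\leq\sqrt{\epsilon_R}\,Q$
  for $j=1,2$. Thus \eqref{eq:expand} gives
  \[
    D(u)\geq\Big(1-\frac{2\sqrt\eta}{1+\eta}-4\sqrt{\epsilon_R}\Big)Q,
  \]
  and the factor is positive for large $R$.
\end{proof}

\begin{lem}
  \label{lem:local}
  Assume \eqref{eq:C}. For every $R>1$ there is $C$ such that
  $\inf_a\int_{1/R}^R|u-a|^2d\rho\leq C\,D(u)$ for all bounded $u$.
\end{lem}

\begin{proof}
  Since $\nu$ is finite, its restriction $\bar\nu$ to $(0,\bar h]$
  still satisfies Cram\'er's condition if $\bar h$ is large. Then
  \begin{equation}
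    \label{eq:symbol}
    \int(1-\cos\xi h)\,\bar\nu(dh)\geq c\min\{1,\xi^2\}\qquad(\xi\in\R).
  \end{equation}
  Indeed, this is clear for small and for large $|\xi|$. The left hand
  side is continuous, and its zeros form a group, which must be
  $\{0\}$.

  Put $U(s)=u(e^s)$ and $I=[-\ell,\ell]$ with
  $\ell=\max\{\bar h,\log R\}$. Subtracting a constant, we assume that
  $\int_IU=0$. For $L\geq\ell$,
  \[
    \EE_L:=\int\!\!\int_{-4L}^{4L}|U(s)-U(s-h)|^2\,ds\,\bar\nu(dh)
    \leq C_LD(u),
  \]
  because $\phi$, $B$ and $G$ are locally bounded below. In this proof
  only the constants marked $C_L$ depend on $L$.

  For $v\in L^2(\R)$, Plancherel's theorem and \eqref{eq:symbol} give
  \begin{multline*}
    \iint_{I\times I}|v(s)-v(s')|^2\,ds\,ds'
    \leq\int_{-2\ell}^{2\ell}\|v-v(\cdot-h)\|_2^2\,dh\\
    \leq C\int\min\{1,\xi^2\}|\hat v|^2\,d\xi
    \leq C\int\|v-v(\cdot-h)\|_2^2\,\bar\nu(dh).
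  \end{multline*}
  Take $v=\chi U$, where $\chi$ equals $1$ on $[-L,L]$, vanishes
  outside $[-2L,2L]$ and is $1/L$-Lipschitz. We find
  \begin{equation}
    \label{eq:cutoff}
    \|U\|_{L^2(I)}^2\leq C\EE_L+CL^{-2}\|U\|_{L^2(-3L,3L)}^2 .
  \end{equation}

  Fix $\underline h>0$ with $\bar\nu([\underline h,\bar h])>0$. There
  is $h\in[\underline h,\bar h]$, depending on $U$, such that
  $\int_{-4L}^{4L}|U(s)-U(s-h)|^2ds\leq C\EE_L$. The intervals $I+jh$
  with $j\in\mathbb Z$ and $|jh|\leq3L$ cover $[-3L,3L]$ and lie in
  $[-4L,4L]$. There are at most $CL$ of them, and by the triangle
  inequality
  $\|U\|_{L^2(I+jh)}\leq\|U\|_{L^2(I)}+C|j|\EE_L^{1/2}$. Therefore
  \[
    \|U\|_{L^2(-3L,3L)}^2\leq CL\|U\|_{L^2(I)}^2+C_L\EE_L .
  \]
  We insert this in \eqref{eq:cutoff} and choose $L$ large enough to
  absorb the first term.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:EED}}]
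  Part (iii) was proved in Lemma \ref{lem:automatic}.

  Assume \eqref{eq:C}. Lemma \ref{lem:tails}, applied to $u-a$, and
  Lemma \ref{lem:local} give \eqref{eq:weighted} for bounded $u$. The
  left hand side of \eqref{eq:weighted} is a constant multiple of
  $\iint|u(x)-u(y)|^2r(x)r(y)\,d\rho\,d\rho$, and truncation does not
  increase $D$. So Fatou's lemma extends \eqref{eq:weighted} to all
  $u$. Since $r\geq c$ on $[1,\infty)$, inequality \eqref{eq:EED}
  follows if $\essinf_{(0,1)}r>0$.

  Conversely, \eqref{eq:EED} implies
  $\inf_a\int|u-a|^2d\rho\leq CD(u)$ for all bounded complex $u$, as
  one sees by separating real and imaginary parts, adding constants
  and scaling. For $u=\one_E$ with $\rho(E)\leq1/2$ this gives
  $\rho(E)\leq2C\int_Er\,d\rho$, so $\essinf r>0$. Finally, the
  polynomial bound on $\phi$ yields
  \begin{equation}
    \label{eq:waves}
    D(x^{i\xi})\leq C\psi(\xi).
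  \end{equation}
  As $|\xi|\to\infty$, the integrals of $x^{i\xi}$ against $\rho$ and
  $r\rho$ tend to $0$ by the Riemann--Lebesgue lemma. Hence each of
  \eqref{eq:EED} and \eqref{eq:weighted} implies \eqref{eq:C}.
\end{proof}

\section{Spectral gap}
\label{sec:gap}

In terms of $u=g/G$, equation \eqref{eq:gf} reads $\partial_tu=Au$,
where
\[
  Au:=-\tau u'+\KK u,\qquad \KK u:=\frac{\LL_+(Gu)}{G}-\ri u .
\]
We use the complex spaces
\begin{gather*}
  \HH:=L^2(\rho),\qquad\VV:=L^2((1+r)\rho),\qquad
  \VV':=L^2((1+r)^{-1}\rho),\\
  \WW:=\{u\in\VV\cap W^{1,1}_{\mathrm{loc}}:\ \tau u'\in\VV'\}.
\end{gather*}
We write $\langle u,v\rangle=\int u\bar v\,d\rho$,
$\|u\|=\|u\|_{\HH}$ and $\Pi u=\int u\,d\rho$. Bounded functions
belong to $\VV$, since $m$ is finite. The identity
$\langle\KK u,v\rangle=\int(u(y)-u(x))\bar v(x)\,dm$ and Lemma
\ref{lem:tails} give
\begin{equation}
  \label{eq:V}
  \|\KK u\|_{\VV'}^2\leq D(u)\leq2\|u\|_{\VV}^2
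  \leq C\big(\|u\|^2+D(u)\big)\qquad(u\in\VV).
\end{equation}
In Appendix \ref{app:semigroup} we prove that
\begin{equation}
  \label{eq:energy}
  2\re\langle Au,u\rangle=-D(u),\qquad\langle Au,1\rangle=0
  \qquad(u\in\WW),
\end{equation}
and that $A$, with domain $\Dom A=\{u\in\WW:Au\in\HH\}$, generates a
contraction semigroup $S_t$ on $\HH$ which commutes with $\Pi$. The
solution of \eqref{eq:gf} is $g_t=G\,S_t(g_0/G)$, and \eqref{eq:gap}
says that $\|S_t-\Pi\|$ decays exponentially.

The Gearhart--Pr\"uss theorem \cite{Pr} states that a contraction
semigroup on a Hilbert space decays exponentially if and only if the
resolvent of its generator exists and is uniformly bounded on $i\R$.
We apply it on $\ker\Pi$. Since boundary points of the spectrum are
approximate eigenvalues, \eqref{eq:gap} is equivalent to
\begin{equation}
  \label{eq:GP}
  \|u-\Pi u\|\leq C\|(i\xi-A)u\|\qquad(\xi\in\R,\ u\in\Dom A).
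\end{equation}

\subsection{A resolvent estimate}

Let $T(x):=\int_1^xdy/\tau(y)$. We show that an approximate
eigenfunction with eigenvalue $i\xi$ is close to a multiple of
$e^{-i\xi T}$. Only the dissipation of this one function then matters.
For a compact interval $I\subset(0,\infty)$ we put
\[
  d_I(\xi):=\int_{I\times I}\big|e^{-i\xi T(x)}-e^{-i\xi T(y)}\big|^2dm .
\]

\begin{lem}
  \label{lem:resolvent}
  Assume (b). There are $\xi_0>0$ and, for each $I$, a constant $C$
  such that for all $u\in\Dom A$ with $\Pi u=0$,
  \begin{align*}
    \|u\|&\leq C\|(i\xi-A)u\|&&(|\xi|\leq\xi_0),\\
    d_I(\xi)\,\|u\|&\leq C\|(i\xi-A)u\|&&(\xi\in\R).
  \end{align*}
\end{lem}

\begin{proof}
  Let $f=(i\xi-A)u$ and $E=(\|f\|^2+D(u))^{1/2}$. By
  \eqref{eq:energy},
  \begin{equation}
    \label{eq:E}
    E^2\leq\|f\|^2+2\|f\|\,\|u\|.
  \end{equation}
  Write $u=e^{-i\xi T}(u_1+v)$ with $u_1:=u(1)$. Then $v(1)=0$ and
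  $\tau v'=e^{i\xi T}(f+\KK u)$. By \eqref{eq:V},
  \begin{equation}
    \label{eq:v-prime}
    \|\tau v'\|_{\VV'}\leq2E,\qquad\text{and so}\qquad\sup_I|v|\leq CE .
  \end{equation}
  Condition (b) and \eqref{eq:flux} are the conditions for Hardy's
  inequality in $L^1$ \cite{Mu}. Explicitly, by Fubini's theorem,
  \begin{multline*}
    \|v\|^2\leq2\int_0^1|vv'|\,\rho((0,x))\,dx
    +2\int_1^\infty|vv'|\,\rho((x,\infty))\,dx\\
    \leq C\int|v|\,|\tau v'|\,d\rho\leq CE\,\|v\|_{\VV}.
  \end{multline*}
  By \eqref{eq:V},
  $\|v\|_{\VV}\leq\|u\|_{\VV}+C|u_1|\leq C(\|v\|+|u_1|+E)$. Therefore
  \begin{equation}
    \label{eq:v}
    \|v\|^2\leq CE(|u_1|+E),\qquad\|u\|\leq C(|u_1|+E).
  \end{equation}

  Choose $\xi_0$ so that $|\int e^{-i\xi T}d\rho|\geq1/2$ for
  $|\xi|\leq\xi_0$. For such $\xi$, the condition $\Pi u=0$ gives
  $|u_1|\leq2\|v\|$. Then \eqref{eq:v} yields $|u_1|\leq CE$ and
  $\|u\|\leq CE$, and the first claim follows from \eqref{eq:E}.

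  For any $\xi$, the identity $u_1e^{-i\xi T}=u-e^{-i\xi T}v$ and
  \eqref{eq:v-prime} give
  \[
    |u_1|^2d_I(\xi)\leq2D(u)+C\sup_I|v|^2\leq CE^2 .
  \]
  As $d_I$ is bounded, \eqref{eq:v} gives $d_I(\xi)\|u\|^2\leq CE^2$.
  If $\|u\|\geq\|f\|$, the second claim follows from \eqref{eq:E}.
  Otherwise it is trivial.
\end{proof}

\begin{lem}
  \label{lem:nonresonance}
  If (a) holds, there is an interval $I$ such that
  $\inf_{|\xi|\geq\xi_0}d_I(\xi)>0$ for every $\xi_0>0$.
\end{lem}

\begin{proof}
  The function $d_I$ is continuous and its zeros form a group. So it
  is enough to have $\liminf_{|\xi|\to\infty}d_I(\xi)>0$. If
  $\tau(x)=\tau_0x$ and \eqref{eq:C} holds, this follows from
  \eqref{eq:symbol} with $I=[e^{-\bar h},2]$, since
  $T(y)-T(zy)=-\tau_0^{-1}\log z$.

  Suppose that $\tau(x)/x$ is not constant, and take $z_*\in(0,1)$ in
  the support of $p$. If we had $\tau(z_*y)=z_*\tau(y)$ for all $y$,
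  then $\tau(y)/y$ would be periodic in $\log y$ and equivalent to
  $\tau_\infty y^{\alpha-1}$, hence constant. So for some $y_*$ the
  continuous function
  \[
    \partial_y\big(T(y)-T(zy)\big)=\frac1{\tau(y)}-\frac z{\tau(zy)}
  \]
  does not vanish on a small rectangle around $(y_*,z_*)$. By a change
  of variable in $y$ for fixed $z$, the image of the corresponding
  part of $m$ under $T(y)-T(zy)$ is a nonzero absolutely continuous
  measure. For $I$ large enough, the Riemann--Lebesgue lemma gives the
  claim.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[{\bf Proof of Theorem \ref{thm:gap}}]
  The cases in which (b) is automatic were treated in Lemma
  \ref{lem:automatic}. If (a) and (b) hold, then Lemmas
  \ref{lem:resolvent} and \ref{lem:nonresonance} give \eqref{eq:GP}.
  In Steps 1--3 we assume \eqref{eq:GP} and prove the converse.

  \medskip\noindent{\bf Step 1: extension to $\WW$.} Let $u\in\WW$ and
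  $f=(i\xi-A)u\in\VV'$. By Lemma \ref{lem:semigroup} there is
  $v\in\WW$ with $(1+i\xi-A)v=f$ and $\|v\|\leq C\|f\|_{\VV'}$. Then
  $(i\xi-A)(u-v)=v$, so $u-v\in\Dom A$. Applying \eqref{eq:GP} to
  $u-v$ and using \eqref{eq:V}, we get
  \begin{equation}
    \label{eq:necessary}
    \|u-\Pi u\|^2\leq C\|f\|_{\VV'}^2
    \leq C\|\tau u'+i\xi u\|_{\VV'}^2+C\,D(u).
  \end{equation}

  \medskip\noindent{\bf Step 2: necessity of (a).} If
  $\tau(x)=\tau_0x$, take $u=x^{-i\xi/\tau_0}$ in
  \eqref{eq:necessary}. The left hand side tends to $1$ as
  $|\xi|\to\infty$, and $\tau u'+i\xi u=0$. By \eqref{eq:waves},
  condition \eqref{eq:C} holds.

  \medskip\noindent{\bf Step 3: necessity of (b).} We may assume that
  $\alpha_0=1$, so that $\rho$ is comparable to $J(y)\,dy/y$ on
  $(0,x_0]$. We also assume that $\rho((0,x_0])\leq1/2$. Suppose that
  $L\geq1$, $e^Lx\leq x_0$ and $J(e^Lx)\leq2J(x)$. Take
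  \[
    u(y)=\Big(1-\Big|\frac2L\log\frac yx-1\Big|\Big)_+,
  \]
  which is supported in $[x,e^Lx]$. By the monotonicity of $J$ and by
  \eqref{eq:flux},
  \begin{gather*}
    \|u-\Pi u\|^2\geq\tfrac12\|u\|^2\geq cLJ(x),\qquad
    \|\tau u'\|^2\leq CJ(x)/L,\\
    D(u)\leq2\int_0^{e^Lx}r\,d\rho\leq CJ(x).
  \end{gather*}
  So \eqref{eq:necessary} with $\xi=0$ bounds $L$ by a constant. Fix a
  larger $L$. Then $J(e^{-L}x)\leq J(x)/2$ for all $x\leq x_0$, and
  \[
    \int_0^xG\phi\,dy\leq C\int_0^xJ(y)\,\frac{dy}{y}
    \leq CL\sum_{j\geq0}2^{-j}J(x).
  \]
  This is (b).

  \medskip\noindent{\bf Step 4: other exponents.} By Lemma
  \ref{lem:semigroup}, $S_t-\Pi$ has norm at most $2$ on $L^1(\rho)$
  and on $L^\infty(\rho)$. By the Riesz--Thorin theorem, if its norm
  on $L^q(\rho)$ decays exponentially for one $q\in(1,\infty)$, it
  does so for all of them.
\end{proof}

\begin{rem}
  When \eqref{eq:gap} fails, the semigroup property forces
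  $\|S_t-\Pi\|=1$ for all $t$. Lemma \ref{lem:resolvent} may still
  give a rate for regular data. Let $\tau$ be linear, let $p$ vanish
  near $0$, and suppose that $\psi(\xi)\geq c|\xi|^{-n}$ for
  $|\xi|\geq1$ and some real $n>0$. Then the resolvent on $\ker\Pi$
  exists on $i\R$ and is $O(|\xi|^n)$ at infinity. By the theorem of
  Borichev and Tomilov \cite[Theorem 2.4]{BT}, this implies
  $\|S_tu-\Pi u\|\leq Ct^{-1/n}\|Au\|$ for $u\in\Dom A$. For unequal
  mitosis $p=\delta_\vartheta+\delta_{1-\vartheta}$, any $n>2$ is
  allowed when $\log\vartheta/\log(1-\vartheta)$ has irrationality
  exponent $2$, hence for almost every $\vartheta$.
\end{rem}

\subsection{A lacunary fragment distribution}

\begin{proof}[{\bf Proof of Proposition \ref{prop:example}}]
  Let $z_0=1$, $z_1=1/4$ and $z_{n+1}=z_n^4$ for $n\geq1$. Let $p$ be
  the multiple of Lebesgue measure on $\bigcup_n(z_n/2,z_n)$ for which
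  $\int z\,p(dz)=1$. Here $\lambda=1$ and $\phi$ is a multiple of $x$,
  so $\phi(zy)B(y)G(y)=zJ(y)$. Integrating \eqref{eq:J}, we find
  \[
    J(x)=\int z\int_x^{x/z}J(y)\,dy\,p(dz).
  \]
  Since $p$ has a bounded density,
  $J(x)\leq Cx^2\int y^{-2}J(y)\,dy\leq Cx^2$.

  Let $n\geq1$ and $z_{n+1}\leq x\leq x_n:=z_{n+1}z_n^{-1/3}$. The
  values $z\leq z_{n+1}$ contribute at most $Cz_{n+1}^2\int J$ to
  $J(x)$, and at least $cz_{n+1}^2\int_{1/2}^1J$. The remaining values
  satisfy $z\geq z_n/2$ and contribute at most
  \[
    C\int_0^{2x/z_n}y^2\,dy\leq Cz_{n+1}^3z_n^{-4}=Cz_{n+1}^2 .
  \]
  Thus $J$ is comparable to $z_{n+1}^2$ on $[z_{n+1},x_n]$, uniformly
  in $n$, and
  \[
    \frac1{J(x_n)}\int_0^{x_n}G\phi\,dy
    \geq c\int_{z_{n+1}}^{x_n}\frac{dy}y=\frac c3\,|\log z_n|
    \longrightarrow\infty .
  \]
  So (b) fails. By Theorem \ref{thm:gap}, \eqref{eq:gap} fails, and
  hence so does \eqref{eq:EED}.
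\end{proof}

\appendix

\section{A delay equation}
\label{app:delay}

In this appendix $f:\R\to(0,\infty)$ is a locally Lipschitz solution
of \eqref{eq:delay}. The functions $W$ and $a>0$ are locally bounded,
and $b$ lies between two positive constants. Inequalities involving
derivatives hold almost everywhere. We fix $h_1\in(0,1)$ and $h_2$
with $\nu([2h_1,h_2])>0$.

\begin{lem}
  \label{lem:lower}
  If $W\leq e^{Ks}$ and $a\geq e^{-Ks}$ for some $K>0$ and all large
  $s$, then $f$ and $\nu*(bf)$ are at least $e^{-Cs^2}$ for large $s$.
\end{lem}

\begin{proof}
  Let $\underline f(s)=\min_{[0,s]}f$ and $\epsilon=e^{-K(s+1)}$. For
  large $s$ we have
  $f'\leq\epsilon^{-1}f-c\,\epsilon\,\underline f(s-h_1)$ on
  $[s,s+\epsilon]$. Since $f(s+\epsilon)>0$, this forces
  $f(s)\geq c\,\epsilon^2\underline f(s-h_1)$. Hence
  $\underline f(s)\geq e^{-3Ks}\underline f(s-h_1)$ for large $s$, and
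  iteration gives the bound on $\underline f$. Finally,
  $\nu*(bf)\geq c\underline f$ for $s\geq h_2$.
\end{proof}

\begin{lem}
  \label{lem:delay}
  Assume the following.
  \begin{enumerate}
  \item[(i)] As $s\to+\infty$ we have $f=O(e^{Cs})$, $b\to1$,
    $W\sim W_\infty e^{\omega s}$ and $a/W\sim\beta e^{-\sigma s}$,
    where $W_\infty,\omega,\beta>0$ and $\sigma\geq0$. If $\sigma=0$,
    then $b\equiv1$ and $a/W=\beta+O(e^{-\delta s})$ for some
    $\delta>0$.
  \item[(ii)] On $(-\infty,1]$ the function $f$ is bounded, and there
    are $c_0,C_0>0$ such that
    $-C_0f\leq f'\leq Mf+\exp(-M^{c_0})$ there for all large $M$.
  \end{enumerate}
  Then $a\;\nu*(bf)\geq c\,Wf$ for large $s$.
\end{lem}

As in \cite[Section 3]{BCG}, the proof uses sub- and supersolutions.
For a general $p$ these are not explicit, and we build them from the
equation obtained by dropping the derivative in \eqref{eq:delay}.

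\begin{proof}
  Let $V(s)=1+e^{ns}$, where $n$ is large.

  \medskip\noindent{\bf Step 1: an auxiliary function.} Let
  $\nu_*=\nu$ if $\sigma=0$, and $\nu_*=\one_{[h_1,\infty)}\nu$ if
  $\sigma>0$. With $\chi(s)=\min\{1,s_+\}$, define
  \[
    \TT y:=\chi\,\beta e^{-\sigma s}\,\nu_**y,\qquad
    F:=\sum_{j\geq0}\TT^j\big((1-\chi)f\big).
  \]
  By (ii), $(1-\chi)f$ is bounded and Lipschitz. The terms with
  $j\geq1$ vanish for $s\leq0$. On such functions, with the norm
  $\|e^{-ns}(|y|+|y'|)\|_\infty$, the operator $\TT$ has norm at most
  $C\pi_n$, which is less than $1$ for large $n$. So $F$ is locally
  Lipschitz and grows at most exponentially. Increasing $n$, we have
  $f,F=O(e^{(n-2)s})$ at $+\infty$. Moreover
  \[
    F=f\ \text{ on }(-\infty,0],\qquad
    F=\TT F\ \text{ and }\ F'=-\sigma F+\TT F'\ \text{ on }(1,\infty).
  \]
  The function $F$ is positive, and $F\geq e^{-Cs^2}$ for large $s$ by
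  the iteration used in Lemma \ref{lem:lower}.

  If a locally bounded function $y$ satisfies $y\geq0$ on
  $(-\infty,1]$ and $y\geq\TT y$ on $(1,\infty)$, then $y\geq0$
  everywhere. Indeed $y_-\leq\TT y_-$, so the essential supremum of
  $e^{-ns}y_-$ over any half-line $(-\infty,s_1]$ is at most
  $\beta\pi_n<1$ times itself. For $C_1$ and $M$ large, this applies
  to
  \[
    y=F'+(C_1+\sigma s_+/h_1)F\qquad\text{and}\qquad
    y=MF+\exp(-M^{c_0})V-F'.
  \]
  Both are nonnegative on $(-\infty,1]$ by (ii). For the first we use
  that $\nu_*$ is carried by $[h_1,\infty)$ when $\sigma>0$, and for
  the second that $\TT V\leq V$ on $(1,\infty)$. We integrate the
  first inequality and take $M=e^{\omega s/2}$ in the second. For
  large $s$ this gives
  \begin{gather}
    \label{eq:harnack}
    F(s-h)\leq Ce^{\sigma sh/h_1}F(s)\qquad(0\leq h\leq h_1),\\
    \label{eq:slow}
    |F'|\leq Ce^{-\omega s/2}\,WF .
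  \end{gather}
  For $s\geq1$ we introduce the probability measure
  \[
    P_s(dh):=\beta e^{-\sigma s}\frac{F(s-h)}{F(s)}\,\nu_*(dh).
  \]

  \medskip\noindent{\bf Step 2: comparison.} For large $s$ set
  $\cS y:=y-y'/W-(a/W)\,\nu*(by)$. Then $\cS f=0$, and $\cS V\geq0$ on
  $(s_0,\infty)$ if $s_0$ is large. Let $y_1,y_2$ be positive, locally
  Lipschitz and $o(V)$ at $+\infty$. Suppose that
  $\cS y_1\leq0\leq\cS y_2$ on $(s_0,\infty)$ and $y_1\leq y_2$ on
  $(-\infty,s_0]$. We claim that $y_1\leq y_2$ on $\R$.

  Otherwise, for small $\eta>0$, the ratio $y_1/(y_2+\eta V)$ attains
  a maximum $M>1$ at some $s_1>s_0$. The function
  $y=M(y_2+\eta V)-y_1$ is nonnegative and $\cS y\geq0$, so
  $y'\leq Wy$ on $(s_0,\infty)$. As $y(s_1)=0$, it vanishes on
  $[s_1,\infty)$, which contradicts $y_1=o(V)$.

  The functions $f$ and $F$ are comparable on every $(-\infty,s_0]$.
  So below the ordering on that half-line is obtained by multiplying
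  by a constant.

  \medskip\noindent{\bf Step 3: the case $\sigma=0$.} Take
  $0<\epsilon<\min\{\delta,\omega/2\}$ and
  $y^\pm=(2\mp e^{-\epsilon s_+})F$. By (i) and \eqref{eq:slow},
  \[
    \frac{\cS y^\pm}{F}=\pm e^{-\epsilon s}
    \int\big(e^{\epsilon\min\{h,s\}}-1\big)P_s(dh)+o(e^{-\epsilon s}).
  \]
  By \eqref{eq:harnack}, $P_s((0,h_0))\leq C\nu((0,h_0))\leq1/2$ for a
  small fixed $h_0$. So the integral is bounded below by a positive
  constant, and $\cS y^-\leq0\leq\cS y^+$ for large $s$. By Step 2,
  $cF\leq f\leq CF$ on $\R$. Hence
  $\nu*f\geq c\,\nu*F=cF/\beta\geq cf$ for $s\geq1$, which proves the
  lemma in this case.

  \medskip\noindent{\bf Step 4: the case $\sigma>0$, short jumps.}
  Take $0<\epsilon<1$ and $y^\pm=e^{\pm\epsilon s_+}F$. By
  \eqref{eq:harnack}, the values $h<h_1$ contribute to
  $\cS y^\pm/y^\pm$ at most
  \[
    C\int_{(0,h_1)}e^{-\sigma s(1-h/h_1)}\nu(dh)=o(1)
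  \]
  in absolute value. With \eqref{eq:slow} we get
  \[
    \frac{\cS y^\pm}{y^\pm}=1+o(1)-(1+o(1))
    \int b(s-h)\,e^{\mp\epsilon\min\{h,s\}}\,P_s(dh).
  \]
  For large $s$ and all $h\geq h_1$, the integrand is at most
  $e^{-\epsilon h_1/2}$ for $y^+$ and at least $e^{\epsilon h_1/2}$
  for $y^-$; one sees this by treating $h\leq s/2$ and $h>s/2$
  separately. Thus $\cS y^-\leq0\leq\cS y^+$ for large $s$. As
  $\epsilon$ is arbitrary, Step 2 gives $f=e^{o(s)}F$.

  Put $h_0=h_1/2$. By \eqref{eq:harnack},
  $f(s-h)\leq e^{\sigma s/2+o(s)}f(s)$ uniformly for $0\leq h\leq h_0$.
  Since $a/W=O(e^{-\sigma s})$, equation \eqref{eq:delay} becomes
  \[
    f'=(1-o(1))Wf-Z,\qquad
    Z(s):=a(s)\int_{h>h_0}(bf)(s-h)\,\nu(dh).
  \]

  \medskip\noindent{\bf Step 5: the case $\sigma>0$, long jumps.} Fix
  a large $s$ and set
  \[
    M=e^{-\omega h_0/3}W(s),\qquad M'=e^{-\omega h_0/6}W(s),\qquad
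    \eta=\exp(-M^{c_0}).
  \]
  We have $W\leq M$ on $[1,s-h_0/2]$. Together with (ii), this gives
  $(f+\eta)'\leq M(f+\eta)$ on $(-\infty,s-h_0/2]$. Therefore
  \[
    Z(s+t)\leq Ce^{Mt}\big(Z(s)+\eta\,a(s)\big)\qquad(0\leq t\leq h_0/2).
  \]
  On $[s,s+h_0/2]$ we have $f'\geq M'f-Z$. Integration yields
  \[
    f(s)\leq e^{-M'h_0/2}f(s+h_0/2)
    +C\,\frac{Z(s)+\eta\,a(s)}{M'-M}.
  \]
  The first term and the term containing $\eta$ are
  $O(\exp(-e^{cs}))$, hence $o(f(s))$ by Lemma \ref{lem:lower}. Since
  $M'-M$ is a fixed positive multiple of $W(s)$, we conclude that
  $Wf\leq CZ\leq Ca\;\nu*(bf)$.
\end{proof}

\section{The semigroup in the entropy space}
\label{app:semigroup}

\begin{lem}
  \label{lem:semigroup}
  The identities \eqref{eq:energy} hold. For $\re\zeta>0$ and
  $f\in\VV'$, the equation $(\zeta-A)u=f$ has a unique solution
  $u\in\WW$, and $\|u\|_{\VV}\leq C\|f\|_{\VV'}$ with $C$ independent
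  of $f$ and of the imaginary part of $\zeta$. The operator
  $(A,\Dom A)$ generates a semigroup $S_t$ on $\HH$ which is positive,
  satisfies $S_t\Pi=\Pi S_t=\Pi$, and contracts the norm of
  $L^q(\rho)$ for $1\leq q\leq\infty$.
\end{lem}

\begin{proof}
  For $u,v\in\WW$, \eqref{eq:J} gives
  \[
    (Ju\bar v)'=\big[(\ri-\ro)u\bar v+\tau u'\bar v+u\,\tau\bar v'\big]
    G\phi\in L^1(0,\infty).
  \]
  So $Ju\bar v$ has limits at $0$ and $+\infty$. They vanish, because
  \[
    \int|Ju\bar v|\,|J'/J|\,dx\leq\int|uv|\,r\,d\rho<\infty,
  \]
  while $|J'/J|$ is integrable at neither end. Taking $v=u$ and $v=1$
  we get
  \[
    2\re\langle\tau u',u\rangle=\int(\ro-\ri)|u|^2d\rho,\qquad
    \langle\tau u',1\rangle=\int(\ro-\ri)u\,d\rho .
  \]
  The right hand sides equal $2\re\langle\KK u,u\rangle+D(u)$ and
  $\langle\KK u,1\rangle$, which proves \eqref{eq:energy}. With
  \eqref{eq:V} we deduce
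  \[
    \re\langle(\zeta-A)u,u\rangle=\re\zeta\,\|u\|^2+\tfrac12D(u)
    \geq c\min\{1,\re\zeta\}\,\|u\|_{\VV}^2\qquad(u\in\WW).
  \]
  This gives uniqueness and the bound.

  For $u\in\VV$ and $v$ Lipschitz with compact support in
  $(0,\infty)$, let
  \[
    \mathfrak a(u,v):=\zeta\langle u,v\rangle-\int u\,(J\bar v)'\,dx
    -\langle\KK u,v\rangle .
  \]
  This form is continuous in $u$ for fixed $v$, and
  $\re\mathfrak a(v,v)\geq c\|v\|_{\VV}^2$. Lions' version of the
  Lax--Milgram theorem \cite[Chapter III]{Li} then provides $u\in\VV$
  with $\mathfrak a(u,v)=\langle f,v\rangle$ for all such $v$. As $J$
  is positive and locally Lipschitz, this means that
  $u\in W^{1,1}_{\mathrm{loc}}$ and
  $\tau u'=f+\KK u-\zeta u\in\VV'$. So $u\in\WW$ is a solution.

  Thus $A$ is maximal dissipative in $\HH$, and it generates a
  contraction semigroup by the Lumer--Phillips theorem. The relations
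  $A1=0$ and $\langle Au,1\rangle=0$ give $S_t\Pi=\Pi S_t=\Pi$. If
  $\zeta>0$ and $f\leq0$, then $u$ is real, $u_\pm\in\WW$, and
  $\langle Au_-,u_+\rangle=\int u_-(y)u_+(x)\,dm\geq0$. Therefore
  \[
    \zeta\|u_+\|^2\leq\langle Au,u_+\rangle\leq\langle Au_+,u_+\rangle
    \leq0 .
  \]
  So the resolvent is positive, and hence so is $S_t$. A positive
  operator which preserves constants and integrals contracts every
  $L^q(\rho)$ norm.
\end{proof}

\begin{rem}
  This construction gives the usual solutions of \eqref{eq:gf}. Let
  $g$ be a distributional solution with datum $g_0$ and
  $|g_t|\leq CG$. The Laplace transform of $g_t/G$ at $\zeta>0$ is
  bounded, so it lies in $\VV$. It solves $(\zeta-A)u=g_0/G$, so it
  lies in $\WW$. By uniqueness, $g_t=G\,S_t(g_0/G)$. General data of
  finite entropy are reached by density.
\end{rem}

\end{document}
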